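\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vep}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Inducibility of randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $k$-vertex graph has inducibility at least $k!/(k^k-k)$. We prove that a small perturbation turns an arbitrary graph into one for which equality holds. Fix $\zeta>0$, take any $k$-vertex graph, and flip each pair independently with probability $p$, where $(1+\zeta)(\log k)/k\le p\le 1/2$. With high probability the resulting graph has inducibility exactly $k!/(k^k-k)$, and the lower bound on $p$ is sharp. We also show that every large graph can be brought to this value by flipping a bounded number of pairs at each vertex. Both results follow from a deterministic criterion that applies to sparse and dense graphs alike.
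\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, let $I(H,G)$ count the vertex sets of $G$ that induce a graph isomorphic to $H$. We call these sets \emph{copies} of $H$. Let $I(H,n)$ be the largest value of $I(H,G)$ among $n$-vertex graphs, and call $G$ \emph{extremal} if it attains this value. If $H$ has $k$ vertices, then $\ind(H,n):=I(H,n)/\binom nk$ is nonincreasing in $n$. Its limit $\ind(H)$ is the \emph{inducibility} of $H$.

Let $V(H)=[k]$. A graph is a \emph{blow-up} of $H$ if it has a vertex partition $V_1\cup\dots\cup V_k$ such that, for $i\neq j$, the pair $(V_i,V_j)$ is complete when $ij\in E(H)$ and empty otherwise. The blow-up is \emph{balanced} if the part sizes differ by at most one. By repeating this construction inside the parts, Pippenger and Golumbic~\cite{PG} showed that
\begin{equation}\label{eq:PG}
\ind(H)\ge \frac{k!}{k^k-k}.
\end{equation}

A basic problem of the subject is to decide which graphs satisfy (\ref{eq:PG}) with equality. Pippenger and Golumbic conjectured that all cycles of length at least five do. Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP} confirmed this for $C_5$, and Kr\'al', Norin and Volec~\cite{KNV} came within a factor of two for every length. Fox, Huang and Lee~\cite{FHL} proved equality for almost all graphs, and Yuster~\cite{Y} independently obtained it up to a factor $1+o(1)$. Equality also holds for dense random Cayley graphs of abelian groups, by Fox, Sauermann and Wei~\cite{FSW}, and for large Paley graphs of prime order, by Kiem and Wei~\cite{KW}.

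In each of these infinite families of undirected graphs, any two vertices are distinguished by polynomially many others. With colors or orientations, the edges themselves reveal the roles of their ends. Mubayi and Razborov~\cite{MR} used this to treat rainbow tournaments. Cairncross, Mizgerd and Mubayi~\cite{CMM} treated rainbow cliques on at least eleven vertices, and connected rainbow graphs of minimum degree at least $C\log k$.

We show that equality in (\ref{eq:PG}) is typical in the vicinity of \emph{every} graph. To \emph{flip} a pair is to turn an edge into a non-edge or conversely. Logarithms are natural.

\begin{theorem}\label{thm:main1}
Fix $\zeta>0$. Let $F$ be any graph on $k$ vertices, and let $(1+\zeta)(\log k)/k\le p\le 1/2$. Obtain $H$ from $F$ by flipping each pair independently with probability $p$. Then
\[
\ind(H)=\frac{k!}{k^k-k}
\]
with probability $1-o(1)$ as $k\to\infty$, uniformly in $F$ and $p$.
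\end{theorem}

Some comments on Theorem~\ref{thm:main1} are in order.
\begin{itemize}
\item The factor $1+\zeta$ cannot be replaced by $1-\zeta$. If $F$ is empty and $p\le(1-\zeta)(\log k)/k$, then $H$ almost surely has an isolated vertex, and (\ref{eq:PG}) is strict (see Section~\ref{sec:prime}).
\item The proof covers every random graph with independent edges whose probabilities lie in $[p_0,1-p_0]$, where $p_0=(1+\zeta)(\log k)/k$. Stochastic block models in this range are one example.
\item The model is that of smoothed analysis~\cite{ST}. Anastos, Kwan and Moore~\cite{AKM} studied the same perturbation for the graph isomorphism problem.
\end{itemize}

The logarithm is needed only because independent flips may miss a vertex. Well distributed flips do better.

\begin{theorem}\label{thm:main2}
There is an absolute constant $C$ such that every graph on $k\ge C$ vertices can be turned into a graph of inducibility $k!/(k^k-k)$ by flipping at most $C$ pairs at each vertex.
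\end{theorem}

Equality in (\ref{eq:PG}) forces $H$ to be connected, so the empty graph requires at least $k-1$ flips. Hence the largest edit distance from a $k$-vertex graph to the graphs of minimum inducibility is $\Theta(k)$.

Both theorems come from a deterministic result. A vertex $u\notin\{i,j\}$ \emph{separates} $i$ and $j$ if it is adjacent to exactly one of them. A set $S$ \emph{identifies} $i$ if, for every $j\ne i$, some vertex of $S$ separates $i$ and $j$. Let $T(S)$ be the set of vertices of $H$ that $S$ does not identify. A set $M$ is a \emph{module} if no vertex outside $M$ separates two vertices of $M$. The graph $H$ is \emph{prime} if it has no module with $2\le|M|<k$.

\begin{definition}
A set $B\subseteq V(H)$ is \emph{robust} if $H[B]$ has at most $2^{10|B|}$ automorphisms and
\[
|T(B\setminus Q)|\le |Q|/2\qquad\text{for all } Q\subseteq B \text{ with } |Q|\le |B|/2 .
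\]
\end{definition}

\begin{theorem}\label{thm:main3}
There is $\vep_0>0$ such that the following holds for all $0<\vep\le\vep_0$ and $k\ge k_0(\vep)$. Let $H$ be a $k$-vertex graph with these two properties.
\begin{itemize}
\item[\rm(H1)] There is a probability distribution on robust sets $B$ of size at least $\vep k/10$ such that $\Pr(i\in B)\le\vep$ for every vertex $i$.
\item[\rm(H2)] Every isomorphism between induced subgraphs of $H$ on at least $0.99k$ vertices agrees with some automorphism of $H$ on all but at most $0.01k$ points of its domain.
\end{itemize}
Then $\ind(H)=k!/(k^k-k)$ if and only if $H$ is prime. In that case, for all sufficiently large $n$, every extremal $n$-vertex graph is a balanced blow-up of $H$ whose parts induce extremal graphs.
\end{theorem}

We add a few remarks on Theorem~\ref{thm:main3}.
\begin{itemize}
\item The closest earlier results are the criteria in~\cite{FHL,Y,FSW,KW}, which also combine separation with rigidity. They use a small identifying set, called a signature. Under (H1), two vertices may have only boundedly many separators, and every set that identifies all vertices may have linear size.
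\item Some hypothesis like (H2) is needed. If $H$ is a large vertex-transitive graph with one vertex deleted, then blow-ups of the original graph show that (\ref{eq:PG}) is strict. This is the phenomenon studied in~\cite{FSW}.
\item The conclusion on $\ind(H)$ passes to all edge-colorings and orientations of $H$, by forgetting colors and directions as in~\cite{CMM}.
\item Cycles do not satisfy the hypotheses, so we obtain nothing on the conjecture of Pippenger and Golumbic. Also, the results of~\cite{FHL,FSW,KW} describe the extremal graphs for every $n$, whereas ours requires $n$ to be large.
\end{itemize}

The proof of Theorem~\ref{thm:main3} starts from a guess for the parts of an extremal graph, and measures its quality by a defect $z$. A typical copy of $H$ follows the guess at all but $O(z)$ vertices. We cannot afford to enumerate the images of a signature, so we read them off the guess. Naming the places where the guess fails would still cost a logarithm each. The main new step is to hide these places in a random set of erasures, which brings the total cost down to $O(\vep\log(1/\vep))z$. An entropy estimate then produces a guess with much smaller defect.

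Several ingredients are borrowed. Counting through disjoint candidate sets goes back to~\cite{PG} and is central in~\cite{KNV,FHL}. Exposure in random order is from Radhakrishnan~\cite{Rad}, and a partition is built from a single copy in~\cite{BHLP}. Mixing a structured set with a random one is familiar from~\cite{ALWZ}. Symmetrization is used as in~\cite{MR,CMM}.

Section~\ref{sec:det} proves Theorem~\ref{thm:main3} for prime graphs, and Section~\ref{sec:noise} deduces Theorems~\ref{thm:main1} and~\ref{thm:main2}. Section~\ref{sec:prime} deals with graphs that are not prime. Three routine computations are left to the Appendix.

\section{Proof of Theorem~\ref{thm:main3}}\label{sec:det}

\subsection{Setup}

Let $H$ satisfy (H1) and (H2). Its vertices will be called \emph{roles}. We write $H(i,j)\in\{0,1\}$ for adjacency, and likewise for other graphs. Constants in $O(\cdot)$ are absolute. In particular they do not depend on $\vep$, which we take to be sufficiently small. The symbol $\eta$ stands for a nonnegative quantity that is at most $e^{-ck}$ for some $c=c(\vep)>0$, and it may change from one occurrence to the next.

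Let $n$ be large in terms of $H$, let $G$ be extremal on a vertex set $V$ of size $n$, and let $\C$ be its family of copies. Give each vertex the weight $w=k/n$, and write $w(S)=w|S|$, so that $w(V)=k$. Put $\lambda=\ind(H)/k!$. We have $|\C|\ge\lambda k!\binom nk$, and $\lambda k^k>1$ by (\ref{eq:PG}). So for large $n$,
\begin{equation}\label{eq:many}
|\C|w^k\ge\max\{1,\lambda k^k/2\}.
\end{equation}
Throughout, $Y$ is a uniformly random member of $\C$. A \emph{labeling} of a copy $Y$ is an isomorphism $\phi:H\to G[Y]$.

\subsection{Approximate symmetries}

Let $Q\subseteq[k]$ with $|Q|\le k/20$. By (H1) there is a robust set $B$ with $|B\cap Q|\le\vep|Q|\le|B|/2$. Therefore
\begin{equation}\label{eq:twins}
|T([k]\setminus Q)|\le\vep|Q|/2\qquad\text{whenever } |Q|\le k/20 .
\end{equation}
In particular, any two roles are separated by at least three roles.

\begin{lemma}\label{lem:stable}
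Let $U\subseteq[k]$ have size $k-m$, where $m\le k/1000$. Suppose that all fibers of $\pi:U\to[k]$ have size at most $k/1000$, and that $H(i,j)=H(\pi(i),\pi(j))$ whenever $\pi(i)\ne\pi(j)$. Then $\pi$ agrees with an automorphism of $H$ on all but at most $\vep m$ points of $U$.
\end{lemma}

\begin{proof}
Let $N$ be a union of fibers of size at least two, with $|N|\le k/500$. No role in $U\setminus N$ separates two members of one of these fibers, so $N\subseteq T(U\setminus N)$. By (\ref{eq:twins}), $|N|\le\vep(|N|+m)/2$, and hence $|N|\le\vep m$. Adding the fibers one at a time, we find that the union of all fibers of size at least two has at most $\vep m$ elements.

Outside this union, $\pi$ is an isomorphism between induced subgraphs. By (H2) there is an automorphism $\alpha$ for which $M=\{i\in U:\pi(i)\ne\alpha(i)\}$ has size at most $0.02k$. Let $i\in M$ and $j=\alpha^{-1}(\pi(i))$, so that $j\neq i$. For $u\in U\setminus M$ with $u\ne j$ we have $\pi(u)\ne\pi(i)$, and so
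\[
H(i,u)=H(\pi(i),\pi(u))=H(j,u).
\]
Thus $M\subseteq T(U\setminus M)$, and (\ref{eq:twins}) gives $|M|\le\vep m$ as before.
\end{proof}

\subsection{Minimum degree and reweighting}

Replacing a vertex $y$ by a duplicate of $x$ cannot increase the number of copies. So the numbers of copies through $x$ and through $y$ differ by at most $\binom{n-2}{k-2}$. The average over all vertices is $w|\C|$. As $n$ is large,
\begin{equation}\label{eq:mindeg}
\text{every vertex lies in at least $(1-\eta)w|\C|$ copies.}
\end{equation}
Extremality also gives the following comparison with a Poisson process.

\begin{lemma}\label{lem:poisson}
For every $X\subseteq V$ and every $g:V\to[0,\infty)$,
\[
\E\Big[\one_{X\subseteq Y}\prod_{y\in Y\setminus X}g(y)\Big]\le 2w^{|X|}\exp\Big(|X|+w\sum_{y\in V}(g(y)-1)\Big).
\]
\end{lemma}

\begin{proof}
Let $f=wg+\one_X$. Replace each vertex $y$ by $\lfloor Nf(y)\rfloor$ duplicates and let $N\to\infty$. The definition of $\lambda$ gives
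\[
\sum_{Y'\in\C}\ \prod_{y\in Y'}f(y)\le\lambda\Big(\sum_y f(y)\Big)^k\le\lambda k^k\exp\Big(\sum_yf(y)-k\Big).
\]
The left side is at least $|\C|w^{k-|X|}$ times the expectation in the lemma. Now apply (\ref{eq:many}).
\end{proof}

Taking $g=1$ gives
\begin{equation}\label{eq:spread}
\Pr(X\subseteq Y)\le 2(ew)^{|X|}.
\end{equation}
If $|X|\le2$ and $w(S)\le3$, then taking $g=e$ on $S$ and $g=1$ elsewhere gives
\begin{equation}\label{eq:crowd}
\Pr\big(X\subseteq Y \text{ and } |Y\cap S|>k/1000\big)\le\eta\, w^{|X|}.
\end{equation}

\subsection{From a frame to the copies}

A \emph{frame} is a sequence $V_1,\dots,V_k$ of disjoint, possibly empty, subsets of $V$, each of weight at most $3$. We write $V_0$ for the set of remaining vertices. A pair $xy$ with $x\in V_i$ and $y\in V_j$, for distinct $i,j\in[k]$, is \emph{wrong} if $G(x,y)\ne H(i,j)$. Let $\delta(x)$ be the weight of the vertices that form a wrong pair with $x$. The \emph{defect} of the frame is
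\[
z=w(V_0)+w^2\cdot\#\{\text{wrong pairs}\}.
\]
A labeling $\phi$ \emph{places} the vertex $\phi(i)$ if $\phi(i)\in V_i$. For each copy, fix a labeling $\phi$ that places as many vertices as possible, and put
\[
D=\{i\in[k]:\phi(i)\notin V_i\}.
\]
Thus $\phi$ and $D$ are functions of $Y$.

\begin{lemma}\label{lem:align}
The following hold for every frame of defect $z$.
\begin{itemize}
\item[\rm(a)] $\E|D|\le O(z)+\eta$.
\item[\rm(b)] Let $|X|\le2$. All but $O(z+\eta)w^{|X|}|\C|$ of the copies containing $X$ have a labeling that places every vertex outside $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a copy \emph{crowded} if it has more than $k/1000$ vertices in one of $V_1,\dots,V_k$. Suppose that $Y$ is not crowded, and that deleting $m\le k/1000$ of its vertices leaves no vertex of $V_0$ and no wrong pair. Take any labeling, and send the role of each remaining vertex to the index of its part. Lemma~\ref{lem:stable} applies to this map. After composing the labeling with an automorphism, all but at most $\vep m$ of the remaining vertices are placed.

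For (a), let $m(Y)$ be $|Y\cap V_0|$ plus the number of wrong pairs in $Y$. If $Y$ is not crowded, then $|D|\le1000\,m(Y)$. This follows from the previous paragraph when $m(Y)\le k/1000$, and it is trivial otherwise. By (\ref{eq:spread}) we have $\E\, m(Y)=O(z)$. By (\ref{eq:crowd}), $Y$ is crowded with probability at most $\eta$.

For (b), use (\ref{eq:spread}) and (\ref{eq:crowd}) to discard the copies through $X$ that are crowded, or in which $Y\setminus X$ meets $V_0$ or contains a wrong pair. In any other copy through $X$, delete $X$ and note that $2\vep<1$.
\end{proof}

\subsection{From the copies to a frame}

Let $\psi$ be a labeling of a copy. Let $A_i=A_i(\psi)$ be the set of vertices $y$ such that $y\neq\psi(u)$ and $G(y,\psi(u))=H(i,u)$ for all $u\ne i$. These are the vertices that can replace $\psi(i)$, including $\psi(i)$ itself. The sets $A_i$ are disjoint, because any two roles are separated. Put $a_i=w(A_i)$, and call the vertices outside $\bigcup_iA_i$ \emph{strays}. Changing the labeling of a copy only permutes the sets $A_i$, so we may define
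\[
\mathcal E=\E\Big[w(\text{strays})+\sum_{i:\,a_i>3}a_i\Big].
\]

\begin{lemma}\label{lem:frame}
Some frame has defect at most $4\mathcal E$.
\end{lemma}

\begin{proof}
Choose $\psi$ uniformly among all labelings of all copies. Let $V_i=A_i(\psi)$ if $a_i\le3$, and let $V_i=\emptyset$ otherwise. Then $\E\, w(V_0)=\mathcal E$.

Consider a triple $(\psi,x,y)$ in which $x\in V_i$ and $y\in V_j$ form a wrong pair. Note that $y\ne\psi(j)$, since $x\in A_i$. Let $\psi'$ be obtained from $\psi$ by replacing $\psi(i)$ with $x$. Among the roles $u\neq j$, the equation $G(y,\psi'(u))=H(j,u)$ fails exactly for $u=i$. Any two roles are separated by at least three roles. It follows that $y$ is a stray of $\psi'$, and that $(\psi',y)$ determines $j$ and $i$. To recover the triple it remains to choose $\psi(i)$ in $A_i(\psi')=A_i(\psi)$, which can be done in at most $3/w$ ways. Consequently
\[
w^2\,\E\,\#\{\text{wrong pairs}\}\le 3\,\E\, w(\text{strays})\le3\mathcal E .\qedhere
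\]
\end{proof}

\subsection{The entropy bound}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:entropy}
For every frame of defect $z$,
\[
\mathcal E\le O\big(\vep\log(1/\vep)\big)\,\big(z+\E|D|\big)+\eta .
\]
\end{lemma}

\begin{proof}
Write $\Ent$ for Shannon entropy. The labeling $\phi$ is uniform on $|\C|$ values, so (\ref{eq:many}) gives
\begin{equation}\label{eq:low}
\Ent(\phi)+k\log w\ge0 .
\end{equation}
We bound $\Ent(\phi)$ from above by exposing $\phi$ one role at a time. The sets $A_i$ and the strays are those of $\phi$.

\medskip\noindent\emph{Side information.}
Make the following choices independently of $Y$. Draw $B$ from the distribution in (H1). Let $N\subseteq B$ contain each element of $B$ independently with probability $1/8$. Let $\prec$ be an independent uniformly random linear order of $[k]$. Put
\[
Q_0=N\cup(B\cap D),\qquad W=(B,\prec,Q_0).
\]
Given $\phi$, $B$ and $\prec$, the law of $Q_0$ is that of $N$ conditioned to contain $B\cap D$. Its relative entropy with respect to the law of $N$ is $|B\cap D|\log8$. Mutual information is at most the average relative entropy to any reference law that does not depend on $\phi$. Hence
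\begin{equation}\label{eq:hint}
\Ent(\phi)-\Ent(\phi\mid W)\le(\log8)\,\E|B\cap D|\le\vep(\log8)\,\E|D| .
\end{equation}

\medskip\noindent\emph{The order of exposure.}
Call $W$ \emph{regular} if $|Q_0|\le|B|/5$. In this case start with $Q=Q_0$. As long as some role of $B\setminus Q$ lies in $T(B\setminus Q)$, add it to $Q$. All added roles remain in $T(B\setminus Q)$, so robustness prevents $|Q|$ from reaching $2|Q_0|+1$. Let $S=B\setminus Q$ at the end. Then $S$ identifies each of its members, and $\phi(s)\in V_s$ for all $s\in S$.

We expose $S$ first. Next we expose $Q$, in an order in which each role is identified by the set of its predecessors. Such an order exists: if a nonempty set $Q'\subseteq Q$ is still unexposed, then $|T(B\setminus Q')|<|Q'|$. All these choices are made by a fixed rule depending only on $B$ and $Q_0$. Finally we expose $[k]\setminus B$ in the order $\prec$. These roles are identified by $B$.

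If $W$ is irregular, we put $S=Q=\emptyset$, expose $\phi|_B$ in one step, and continue with $[k]\setminus B$ as before. There are at most $2^{10|B|}\binom n{|B|}$ possibilities for $\phi|_B$. Since $|B|\ge\vep k/10$, the entropy of this step plus $|B|\log w$ is at most $|B|\log(2^{15}/\vep)$. An irregular $W$ has $|N|>|B|/6$ or $|B\cap D|\ge|B|/30$. By the Chernoff bound,
\begin{equation}\label{eq:irregular}
\E\big[|B|\,\one_{W\text{ irregular}}\big]\le30\vep\,\E|D|+\eta .
\end{equation}

\medskip\noindent\emph{Candidate sets.}
For $i\in Q$ and for $i\notin B$, let $U_i$ be the set of vertices $y$ with $y\ne\phi(u)$ and $G(y,\phi(u))=H(i,u)$ for all roles $u$ exposed before $i$. Then $A_i\subseteq U_i$. The sets $U_i$ are disjoint, because of any two such roles the earlier is separated from the later by one of its predecessors. Define
\[
g_i=\begin{cases}
\one_{V_i}& i\in S,\\
\one_{U_i\cap V_i}+\frac12\one_{U_i\setminus V_i}& i\in Q,\\
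\one_{U_i}& i\notin B,
\end{cases}
\]
and put $g_i=0$ for $i\in B$ when $W$ is irregular. Let $u_i=w\sum_yg_i(y)$ and $c(y)=\sum_ig_i(y)$.

Fix a value of $W$, and consider a role $i$ that is exposed on its own. The function $g_i$ is determined by the earlier values of $\phi$. Compare the conditional law of $\phi(i)$ with the distribution proportional to $g_i$. This shows that the conditional entropy of $\phi(i)$, plus $\log w$, is at most the conditional expectation of
\[
\log u_i-\log g_i(\phi(i)).
\]
The second term is $\log 2$ if $i\in Q\cap D$, and zero otherwise. For the first we use $\log u\le u-1$, improved to $\log u\le u-1-u/4$ when $u\ge3$. Note that $u_i\ge a_i$ for $i\notin B$. Sum over the roles and average over $W$. Together with (\ref{eq:low}), (\ref{eq:hint}) and (\ref{eq:irregular}), this yields
\begin{equation}\label{eq:chain}
0\le\E\Big[w\sum_{y\in V}\big(c(y)-1\big)-\frac14\sum_{i\notin B,\ a_i>3}a_i\Big]+O\big(\vep\log(1/\vep)\big)\E|D|+\eta .
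\end{equation}

\medskip\noindent\emph{The contribution of one vertex.}
We have $c(y)\le1$ unless $y\in V_s\cap U_i$ for some $s\in S$ and $i\notin S$. In that case $c(y)\le2$. Moreover, some $u\in S$ separates $s$ and $i$, and then $y$ forms a wrong pair with $\phi(u)$. Since $B$ is independent of $\phi$, (\ref{eq:spread}) gives
\begin{equation}\label{eq:overlap}
\E\, w\big(\{y:c(y)>1\}\big)\le\E\sum_{u\in B}\delta(\phi(u))\le\vep\,\E\sum_{x\in Y}\delta(x)=O(\vep z).
\end{equation}

Now fix $\phi$ and a stray $y$, and then fix $B$ and $Q_0$. Let $b(y)$ indicate whether $y\in\bigcup_{i\in B}V_i$. If $y\in U_i$ for some $i\in Q$, then $c(y)\le b(y)+1/2$. Otherwise the roles in $B$ contribute at most $b(y)$ to $c(y)$. At most one role $i\notin B$ satisfies $G(y,\phi(u))=H(i,u)$ for all $u\in B$. As $y$ is a stray, this equation fails for some $u\notin B\cup\{i\}$. With probability $1/2$ we have $u\prec i$, and then $y\notin U_i$. In both cases the average of $c(y)$ over $\prec$ is at most $b(y)+1/2$. Therefore
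\begin{equation}\label{eq:stray}
\E[c(y)\mid\phi]\le\tfrac12+\vep\qquad\text{for every stray }y .
\end{equation}

Use (\ref{eq:stray}) for the strays and (\ref{eq:overlap}) for the other vertices. Since $\Pr(i\notin B\mid\phi)\ge1-\vep$, the first expectation in (\ref{eq:chain}) is at most
\[
-\Big(\frac12-\vep\Big)\E\, w(\text{strays})-\frac{1-\vep}4\,\E\sum_{a_i>3}a_i+O(\vep z)\le-\frac{\mathcal E}5+O(\vep z).
\]
The lemma follows.
\end{proof}

\subsection{Removing the defect}

Take the frame given by Lemma~\ref{lem:frame}. Lemmas~\ref{lem:align}(a) and~\ref{lem:entropy} give
\[
z\le 4\mathcal E\le O\big(\vep\log(1/\vep)\big)z+\eta .
\]
As $\vep$ is small, $z\le\eta$, and so $\E|D|\le\eta$. Thus all but an $\eta$ fraction of the copies have one vertex in each part. By the AM--GM inequality and (\ref{eq:many}),
\[
1\ge\prod_{i=1}^kw(V_i)\ge(1-\eta)|\C|w^k\ge1-\eta .
\]
Since $\sum_{i\ge1}w(V_i)\le k$, we get $\sum_{i\ge 1}\big(w(V_i)-1-\log w(V_i)\big)\le\eta$. Hence
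\begin{equation}\label{eq:sizes}
|\C|w^k\le1+\eta\qquad\text{and}\qquad|w(V_i)-1|\le\eta\quad\text{for all } i\in[k].
\end{equation}

\begin{claim}\label{claim:cover}
There is a frame satisfying (\ref{eq:sizes}) in which $V_0=\emptyset$ and $\delta(x)\le\eta$ for all $x$.
\end{claim}

\begin{proof}
Move every vertex with $\delta(x)>\sqrt z$ to $V_0$. These vertices have total weight at most $2\sqrt z$. So the defect is still at most $\eta$, and (\ref{eq:sizes}) still holds.

Let $x\in V_0$, and choose $y_j\in V_j$ uniformly and independently for $j\in[k]$. Say that $j\ne i$ is a \emph{mismatch for $i$} if $G(x,y_j)\ne H(i,j)$, and let $q_{ij}$ be the probability of this. Let $\mathcal A_i$ be the event that $i$ has no mismatch, and $\mathcal A_i'$ the event that it has exactly one. By (\ref{eq:many}), (\ref{eq:mindeg}) and Lemma~\ref{lem:align}(b), at least $(1-\eta)w^{1-k}$ copies through $x$ have a labeling that places all their other vertices. By (\ref{eq:sizes}), this implies
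\[
\sum_i\Pr(\mathcal A_i)\ge1-\eta .
\]
The $2k$ events $\mathcal A_i,\mathcal A_i'$ are disjoint, since any two roles are separated by at least three roles. Independence gives $\Pr(\mathcal A_i')\ge\Pr(\mathcal A_i)\sum_{j\ne i}q_{ij}$. Therefore some $i$ has $\sum_{j\ne i}q_{ij}\le\eta$.

Assign each $x\in V_0$ to such a part $V_i$, all at once. As $w(V_0)\le\eta$, the resulting frame is as required.
\end{proof}

\begin{claim}\label{claim:flip}
The frame of Claim~\ref{claim:cover} has no wrong pair.
\end{claim}

\begin{proof}
Suppose that $xy$ is wrong. The frame has defect at most $\eta$. By Lemma~\ref{lem:align}(b), (\ref{eq:spread}) and (\ref{eq:sizes}), all but $\eta w^{2-k}$ of the copies through $x$ and $y$ have two properties:
\begin{itemize}
\item some labeling $\psi$ places all their other vertices;
\item neither $x$ nor $y$ forms a wrong pair with one of those other vertices.
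\end{itemize}
We show that no copy has both. Let $x=\psi(i)\in V_j$. If $i\ne j$, then some role $u$ with $\psi(u)\ne y$ separates $i$ and $j$, and $x\psi(u)$ is a wrong pair. So $x$ is placed, and similarly $y$ is placed. But then $xy$ is not wrong. Thus at most $\eta w^{2-k}$ copies contain both $x$ and $y$.

On the other hand, at least $(1-\eta)w^{2-k}$ transversals of the parts contain $x$ and $y$ and have no other wrong pair. All of them become copies when $xy$ is flipped. This contradicts the extremality of $G$.
\end{proof}

\subsection{Counting the copies of $H$ in $G$}

We have shown that $G$ is a blow-up of $H$ whose part sizes $n_i=|V_i|$ lie between $n/(2k)$ and $2n/k$. Now assume that $H$ is prime. For every copy $Y$, the sets $Y\cap V_i$ are modules of $G[Y]$. So $Y$ is a transversal or lies inside one part. Extremality then forces each part to be extremal, and
\begin{equation}\label{eq:rec}
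I(H,n)=\prod_{i=1}^kn_i+\sum_{i=1}^kI(H,n_i).
\end{equation}
If $n_1\ge n_2+2$, then (see Appendix)
\begin{equation}\label{eq:balance}
(n_1-n_2-1)\prod_{i\ge3}n_i>I(H,n_1)+I(H,n_2)-I(H,n_1-1)-I(H,n_2+1).
\end{equation}
So moving one vertex from the first part to the second, and filling both with extremal graphs, would increase the number of copies. The same holds for any two parts, so the blow-up is balanced.

Dividing (\ref{eq:rec}) by $n^k$ and letting $n\to\infty$ gives $\lambda=k^{-k}+k^{1-k}\lambda$. That is, $\lambda=1/(k^k-k)$. Together with Section~\ref{sec:prime}, this proves Theorem~\ref{thm:main3}.\qed

\section{Proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}\label{sec:noise}

\subsection{Setup}

Fix an integer $K\ge10$ with $\vep:=1/K\le\vep_0$. Let $F$ be any graph on $[k]$, let $R$ be a random graph on $[k]$, and let $H=F\triangle R$ be obtained by flipping the edges of $R$. The abbreviation \emph{whp} means with probability $1-o(1)$, uniformly in $F$. Put $\Delta=\log^2k$. Both of our choices of $R$ will have the following properties.
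\begin{itemize}
\item[(N1)] $\Pr(E_0\subseteq E(R))\le(\Delta/k)^{|E_0|}$ for every set $E_0$ of pairs.
\item[(N2)] Whp, $R$ has at least $4k$ edges between any two disjoint sets of size at least $\vep k/200$.
\end{itemize}

In this section, neighbors are taken in $R$, while $T(S)$ refers to $H$. By (N1) and the first moment method, whp all degrees in $R$ are at most $10\Delta$, and no two vertices have three common neighbors. We assume these two events and the event in (N2) from now on.

Let $d\ge25$ be a constant. A vertex is \emph{weak} for a set $S$ if it has fewer than $d$ neighbors in $S$. It is \emph{unlucky} for $S$ if it lies in $T(S)$ and is not weak.

Let $\Sigma_{ij}$ be the set of vertices that separate $i$ and $j$ in $F$. Suppose that $i$ is unlucky for $S$, and choose $j$ so that no vertex of $S$ separates $i$ and $j$ in $H$. A vertex of $S\setminus\{i,j\}$ then lies in $\Sigma_{ij}$ exactly when it is a neighbor of just one of $i$ and $j$. Hence
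\begin{equation}\label{eq:unlucky}
|S\cap\Sigma_{ij}|\le20\Delta,\quad\text{and $i$ has at least $d-3$ neighbors in }S\cap\Sigma_{ij}.
\end{equation}

\subsection{The effect of the noise}

\begin{lemma}\label{lem:noise}
Fix $B_0\subseteq[k]$. The following hold whp, uniformly in $B_0$.
\begin{itemize}
\item[\rm(a)] Every isomorphism between induced subgraphs of $H$ moves at most $\vep k/20$ vertices.
\item[\rm(b)] For every $S$, at most $|S\triangle B_0|/8$ vertices are unlucky for $S$.
\item[\rm(c)] $H$ has no module $M\neq[k]$ with at least $3(k-|M|)$ edges of $R$ leaving $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $s=2\lceil\vep k/200\rceil$. Suppose that an isomorphism $\pi$ moves at least $3s$ vertices. Choose a maximal set $M$ of moved vertices with $M\cap\pi(M)=\emptyset$. Every moved vertex lies in $M\cup\pi(M)\cup\pi^{-1}(M)$, so $|M|\ge s$. Shrink $M$ to size $s$. There are at most $k^k$ choices for $M$ and $\pi|_M$.

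Let $X$ be the set of pairs $e\subseteq M$ with $F(e)\ne F(\pi(e))$. It is determined by $\pi|_M$. For $e\in X$, exactly one of $e$ and $\pi(e)$ is in $R$, so $|X|\le5k\Delta$. For any other pair $e\subseteq M$, both or neither are in $R$. By (N2), $M$ spans at least $4k$ edges of $R$. So either $X$ contains $2k$ edges of $R$, or there are $2k$ pairs $e\subseteq M$ with $e,\pi(e)\in E(R)$. For fixed $\pi|_M$ with $|X|\le5k\Delta$, (N1) bounds the probability of this by
\[
\binom{\lfloor5k\Delta\rfloor}{2k}\Big(\frac\Delta k\Big)^{2k}+\binom{k^2}{2k}\Big(\frac\Delta k\Big)^{4k}\le2\Big(\frac{7\Delta^2}k\Big)^{2k}=o(k^{-k}).
\]

(b) If this fails for $S$, then there are $t=\lfloor|S\triangle B_0|/8\rfloor+1$ unlucky vertices. Given $t$, there are at most $(k+1)^{10t}$ choices for $S$, these vertices $i$, and their partners $j$. By (\ref{eq:unlucky}), the pairs $iu$ with $u\in S\cap\Sigma_{ij}$ number at most $20\Delta t$. They include at least $(d-3)t/2\ge11t$ edges of $R$. So the failure probability is at most
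\[
\sum_{t\ge1}(k+1)^{10t}\big(5\Delta^2/k\big)^{11t}=o(1).
\]

(c) Put $t=k-|M|$. There are at most $(2k)^t$ ways to choose the complement of $M$ and to say which of its vertices are complete to $M$ in $H$. This information determines the edges of $R$ leaving $M$. So the failure probability is at most $\sum_{t\ge1}(2k)^t(\Delta/k)^{3t}=o(1)$.
\end{proof}

Call a set $B$ \emph{good} if $|B|\ge\vep k/10$ and, for every $Q\subseteq B$ with $|Q|\le|B|/2$, at most $|Q|/4$ vertices are weak for $B\setminus Q$ and at most $|Q|/4$ are unlucky for $B\setminus Q$.

\begin{lemma}\label{lem:good}
Suppose that (a) and (c) of Lemma~\ref{lem:noise} hold, and that some distribution on good sets has $\Pr(i\in B)\le\vep$ for all $i$. Then $H$ is prime and satisfies {\rm(H1)} and {\rm(H2)}.
\end{lemma}

\begin{proof}
Property (H2) follows from (a), using the identity automorphism. A good set $B$ satisfies $|T(B\setminus Q)|\le|Q|/2$ for all $Q\subseteq B$ with $|Q|\le|B|/2$. Let $Q$ be the set of vertices moved by an automorphism of $H[B]$. Then $Q\subseteq T(B\setminus Q)$, and $|Q|\le|B|/2$ by (a). So $Q=\emptyset$. Hence good sets are robust, and (H1) holds.

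Let $M$ be a module with $2\le|M|<k$, and let $Z$ be its complement. Since $M\subseteq T(Z)$, (\ref{eq:twins}) gives $|M|>k/20$. If $|Z|>k/20$, then (N2) contradicts (c). Otherwise some good set $B$ has $|B\cap Z|\le\vep|Z|\le|B|/2$. Then all but at most $\vep|Z|/4$ vertices of $Z$ have at least $d$ neighbors in $M$. This again contradicts (c).
\end{proof}

By Theorem~\ref{thm:main3}, it remains in each case to check (N1) and (N2), and to find a distribution on good sets.

\subsection{Independent flips}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Put $p_0=(1+\zeta)(\log k)/k$. Consider any random graph with independent edges of probabilities $p_{ij}\in[p_0,1-p_0]$. It is distributed as $F'\triangle G(k,p_0)$, where $F'$ is independent of $G(k,p_0)$ and contains the pairs $ij$ independently with probabilities $(p_{ij}-p_0)/(1-2p_0)$. By conditioning on $F'$, we may assume that $R=G(k,p_0)$.

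Property (N1) is clear, and (N2) follows from the Chernoff bound and a union bound over at most $4^k$ pairs of sets. The Chernoff bound also gives $c_1=c_1(\zeta)>0$ such that whp $R$ has minimum degree at least $c_1\log k$. Set
\[
c=\min\{c_1\vep/8,\ \vep/1000\},\qquad d=2\lceil15/c\rceil .
\]

Let $B_0$ contain each vertex independently with probability $\vep/4$, independently of $R$. Call a vertex \emph{poor} if it has fewer than $2d$ neighbors in $B_0$. Let $B_1$ be the set of neighbors of poor vertices, and put $B=B_0\cup B_1$. Every vertex has at least $2d$ neighbors in $B$.

Given an $R$ with the degree bounds above, each vertex is poor with probability at most $k^{-2c+o(1)}$. So it lies in $B_1$ with probability at most $k^{-2c+o(1)}$ as well. In particular, whp $|B_1|\le k^{1-c}$ and $|B|=(1+o(1))\vep k/4$. Moreover, whp (see Appendix)
\begin{equation}\label{eq:weak1}
\text{at most $|Q|/4$ vertices are weak for $B\setminus Q$, for all $Q\subseteq B$ with $|Q|\le|B|/2$.}
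\end{equation}

We turn to unlucky vertices. If $|Q|\ge k^{1-c}$, then $|(B\setminus Q)\triangle B_0|\le2|Q|$, and Lemma~\ref{lem:noise}(b) shows that there are at most $|Q|/4$ of them. For $|Q|<k^{1-c}$ we show that there are none. Indeed, (\ref{eq:unlucky}) would give a pair $i,j$ such that $|B_0\cap\Sigma_{ij}|\le2k^{1-c}$ and $i$ has $d-3$ neighbors in $\Sigma_{ij}$. By the Chernoff bound for $B_0$, whp the first condition implies $|\Sigma_{ij}|\le k^{1-c/2}$. By (N1), the probability that some pair with so small a set $\Sigma_{ij}$ meets the second condition is at most
\[
k^2\big(\Delta k^{-c/2}\big)^{d-3}=o(1).
\]

Thus $B$ is good whp, over the joint choice of $R$ and $B_0$. So whp $R$ is such that $B$ is good with conditional probability at least $1/2$. For such $R$, condition $B$ on being good. Each vertex then lies in $B$ with probability at most $2(\vep/4+o(1))\le\vep$, and Lemma~\ref{lem:good} applies.
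\end{proof}

\subsection{Flips of bounded degree}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Take $d=25$, and let $L$ be a constant that is large in terms of $K$. Split $[k]$ into $K$ blocks whose sizes differ by at most one. For each block $B$, fix a surjection $[k]\to B$ with fibers of size at most $K+1$. For $\ell\in[L]$, let $f_{B,\ell}$ be this surjection preceded by a uniformly random permutation of $[k]$, all permutations being independent. Let $R$ join $v$ to $f_{B,\ell}(v)$ whenever these vertices differ. The maximum degree of $R$ is at most $3KL$.

One map $f_{B,\ell}$ takes prescribed values at $t$ given points with probability at most
\[
\frac{(K+1)^t}{k(k-1)\cdots(k-t+1)}\le\Big(\frac{e(K+1)}k\Big)^t .
\]
Each edge can arise in $2L$ ways, so (N1) holds for large $k$.

For fixed $v$ and $B$, the values $f_{B,\ell}(v)$ include at least $L-1$ distinct vertices other than $v$, except with probability $O_{K,L}(k^{-2})$. So whp this holds for all $v$ and $B$.

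For (N2), let $X,X'$ be disjoint sets of size at least $\vep k/200$. Some block $B$ contains at least $\vep^2k/200$ vertices of $X'$. The variables $|X\cap f_{B,\ell}^{-1}(X')|$, for $\ell\in[L]$, are independent and hypergeometric, each with mean at least $\vep^3k/40000$. For large $L$, their sum is at least $5k$ except with probability $5^{-k}$. Repeated values account for at most $k$ of this sum. A union bound gives (N2).

Finally, whp every block $B$ has the property that (see Appendix)
\begin{equation}\label{eq:weak2}
\text{at most $|Q|/4$ vertices are weak for $B\setminus Q$, for all $Q\subseteq B$ with $|Q|\le|B|/2$.}
\end{equation}
By Lemma~\ref{lem:noise}(b) with $B_0=B$, whp all the blocks are therefore good. Apply Lemma~\ref{lem:good} to the uniform distribution on the blocks. For large $k$, some outcome of $R$ has $\ind(F\triangle R)=k!/(k^k-k)$.
\end{proof}

\section{Graphs that are not prime}\label{sec:prime}

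Suppose that $H$ has a module $M$ with $2\le|M|<k$. We show that (\ref{eq:PG}) is strict.

Consider the iterated balanced blow-up of $H$ on $n$ vertices, with parts $V_1,\dots,V_k$. The bound (\ref{eq:PG}) counts only copies that are transversals at some level of the construction. Fix $i\in M$. The part $V_i$ is itself a balanced blow-up of $H$, so it contains $\Omega_k(n^{|M|})$ copies of $H[M]$. Extend one of them by a vertex from each $V_j$ with $j\notin M$. Since $M$ is a module, the result is a copy of $H$. It has at least two vertices in $V_i$ and is not contained in $V_i$, so it was not counted before. There are $\Omega_k(n^k)$ such copies, and hence $\ind(H)>k!/(k^k-k)$.

A disconnected graph on at least three vertices is not prime. This justifies the sharpness statements that follow Theorems~\ref{thm:main1} and~\ref{thm:main2}.

\section{Appendix}

\begin{proof}[Proof of (\ref{eq:balance})]
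Deleting a vertex that lies in the fewest copies, or duplicating one that lies in the most, shows that
\[
I(H,m)-I(H,m-1)\le\ind(H,m)\binom{m-1}{k-1}\le I(H,m+1)-I(H,m).
\]
By (\ref{eq:many}) and (\ref{eq:sizes}) we have $\lambda k^k\le3$. So $\ind(H,n_1)\le\ind(H,n_2)\le4k!/k^k$ for large $n$. The right side of (\ref{eq:balance}) is therefore at most
\[
\frac{4k!}{k^k}\left(\binom{n_1-1}{k-1}-\binom{n_2-1}{k-1}\right)\le\frac{4k^2}{k^k}(n_1-n_2)\Big(\frac{2n}k\Big)^{k-2}.
\]
The left side is at least $\frac12(n_1-n_2)(n/2k)^{k-2}$. This is larger, because $8k^24^{k-2}<k^k$ for large $k$.
\end{proof}

\begin{proof}[Proof of (\ref{eq:weak1})]
Put $q=|Q|$ and $t=\lfloor q/4\rfloor+1$, and suppose that $Z$ is a set of $t$ weak vertices.

First let $q<k^{1-c}$. Every vertex of $Z$ has more than $d$ neighbors in $Q$. So $Q\cup Z$ has at most $5t$ vertices and spans at least $dt/2$ edges of $R$. Since $cd\ge30$, the probability that such a set exists is at most
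\[
\sum_{1\le t\le k^{1-c}}k^{5t}\binom{13t^2}{dt/2}\Big(\frac\Delta k\Big)^{dt/2}\le\sum_{t\ge1}\Big(k^5(\Delta k^{-c})^{d/2}\Big)^t=o(1).
\]

Now let $q\ge k^{1-c}$, and condition on $B_0$. We may assume that $|B_0\setminus Q|\ge\vep k/10$, by our estimates for $|B|$ and $|B_1|$. There are at most $(4ek^c)^{5t}$ choices for $Q$ and $Z$ of the given sizes. At least $t\vep k/25$ pairs have one end in $Z$ and the other in $B_0\setminus Q$, and fewer than $dt$ of them are edges of $R$. By the Chernoff bound this has probability at most $k^{-\vep t/100}$. As $c\le\vep/1000$, the sum over $q$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of (\ref{eq:weak2})]
We may assume that each $v$ has at least $L-1$ distinct values $f_{B,\ell}(v)$ other than $v$. A weak vertex then has $f_{B,\ell}(v)\in Q$ for at least $L-d$ indices $\ell$. In particular there is no weak vertex when $Q=\emptyset$.

Let $q=|Q|\ge1$ and $t=\lfloor q/4\rfloor+1$, and put $x=(K+1)q/k$, so that $x\le0.6$. One map sends $r$ given vertices into $Q$ with probability at most $x^r$. There are at most $(4e(K+1)/x)^{5t}$ choices for $Q$ and a set of $t$ vertices. So the failure probability for this value of $q$ is at most
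\[
\Big(\big(4e(K+1)/x\big)^5L^dx^{L-d}\Big)^t\le x^{q/4},
\]
provided that $L$ is large in terms of $K$. Each bound $x^{q/4}$ tends to zero for fixed $q$ and is at most $0.6^{q/4}$. The sum over $q$ and the $K$ blocks is therefore $o(1)$.
\end{proof}

\end{document}
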